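\documentclass[aps,prd,onecolumn,nofootinbib,amssymb]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}

\title{Exact and Stable Unification of Inflation, Radiation, Matter and
Dark Energy Eras with a Single $F(R)$ Gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which non-phantom expansion histories with a de Sitter future are
generated, exactly and for all times, by a single vacuum $F(R)$ gravity with
$F_R>0$ and $F_{RR}>0$. The necessary and sufficient condition is one inequality
for the total equation of state, $dw/d\ln a>-(1+w)(1-3w)$. When it holds, the
theory is unique up to normalization and is given by a convergent series. Under
slightly stronger conditions the history is a nonlinear attractor, and every
expanding flat solution ends in the same de Sitter state. We present two models
which contain $R^2$ inflation, the radiation era, the matter era and the late-time
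acceleration. The first has an analytic $F(R)$ in closed parametric form, and the
second follows the $\Lambda$CDM expansion after inflation. Type IV singularities
can be inserted at any times, with any non-integer exponent larger than two. This
bound is sharp, and the singularities can be inserted without moving the
deceleration-acceleration transition. Finally, we classify the realizations in the
presence of matter fluids, and we give a condition under which exactly one of them
has $F_R\to1$ at high curvature.
\end{abstract}

\maketitle

\section{Introduction}

Modified gravity admits finite-time singularities of several kinds, which were
classified in Ref.~\cite{NOT} (see \cite{review} for a review). The mildest is the
Type IV singularity, at which only higher derivatives of the Hubble rate diverge.
Odintsov and Oikonomou \cite{OO} used two such singularities in a Hubble rate
designed to contain inflation, the radiation era, the matter era and the late-time
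acceleration, extending the unification program of Refs.~\cite{NO03,NO06}. They
found an approximate vacuum $F(R)$ gravity for each era separately. They did not
obtain one function valid in all eras, and did not examine its stability. They also
noticed that the late-time acceleration begins near the second singularity, and
asked whether this is a real effect or an artifact of their parameters.

Other works have approached the problem from two sides. One can choose $F(R)$, add
matter fluids, and follow the evolution by approximations and numerical integration
\cite{ABS,OOS}. Or one can prescribe the expansion and reconstruct $F(R)$
\cite{NO06,SHS,Dunsby}. The difficulty is then to keep $F_R>0$, which excludes
ghosts, and $F_{RR}>0$, which excludes the Dolgov-Kawasaki instability \cite{DK}.
For example, the $\Lambda$CDM reconstruction of He and Wang \cite{HW} develops
$F_R<0$ in the future, and related instabilities were found in Ref.~\cite{CB}. The
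closest work to ours is that of Campanella Galanti and Piattella \cite{CP}. For the
$\Lambda$CDM history with radiation and part of the dust present as fluids, they
give closed forms in two overlapping regimes. They find that the stable theories
form a half-line, which they check numerically for $10^{-8}\le a\le10^3$. Their
history has no inflationary era.

In this paper we shall solve the reconstruction problem for a general non-phantom
history with a de Sitter future, with the two sign conditions imposed at all times.
We obtain a necessary and sufficient condition for existence, we prove uniqueness,
and we prove nonlinear stability among flat homogeneous and isotropic solutions.
This yields what are, to our knowledge, the first vacuum $F(R)$ gravities proved to
contain all four eras along an exact attractor solution with $F_R,F_{RR}>0$. New
Hubble rates are needed for this, since we show that those of Ref.~\cite{OO} admit
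no such theory. We also answer the question on the second singularity, and we
derive the half-line of Ref.~\cite{CP} as a special case of a general result.

The paper has the following structure. Section II fixes the conventions. In section
III we present a preliminary model in closed form. Section IV contains the general
results on existence, stability, singularities and matter fluids. In section V we
apply them to a model joining $R^2$ inflation to the $\Lambda$CDM expansion, and we
study its Hubble radius and observational indices. The conclusions and two
Appendices follow.

\section{Essentials of the Background Geometry and of the $F(R)$ Field Equations}

We use the flat Friedmann-Robertson-Walker (FRW) metric with scale factor $a(t)$
and Hubble rate $H=\dot a/a>0$. A prime denotes $d/dN$, where $N=\ln a$. The total
equation of state (EoS) parameter $w$ and the Ricci scalar are given by
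\begin{equation}
\epsilon=-\frac{H'}{H}=\frac32(1+w),\qquad R=6H^2(2-\epsilon),\qquad
R'=-6H^2\left[\epsilon'+2\epsilon(2-\epsilon)\right].
\label{kin}
\end{equation}
At a Type IV singularity $a$, $H$ and $\dot H$ are finite, while $d^nH/dt^n$
diverges for some $n\ge2$ \cite{NOT}.

The gravitational action is $\frac{1}{2\kappa^2}\int d^4x\sqrt{-g}\,F(R)$. With
$P=F_R$ and $V=RP-F$, the field equations in the presence of a conserved fluid are
\cite{DFT}
\begin{equation}
6H(HP+\dot P)=V+2\kappa^2\rho,\qquad
\ddot P-H\dot P+2\dot HP=-\kappa^2(\rho+p).
\label{field}
\end{equation}
The second equation follows by differentiating the first. We set $\rho=p=0$ except
in section IV\,D.

We call $F$ \emph{healthy} on an interval of $R$ if it is $C^2$ there, with $F_R>0$
and $F_{RR}>0$. Then $V(P)$ is the Legendre transform of $F$, so $V_P=R$ and
$V_{PP}=1/F_{RR}$. Conversely, any $C^2$ function $V$ on $P>0$ with $V_{PP}>0$
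defines a healthy $F$. The vacuum equations become
\begin{equation}
\dot P=\frac{V(P)}{6H}-HP,\qquad \dot H=\frac{V_P(P)}{6}-2H^2 .
\label{system}
\end{equation}
We shall also use $x=-P'/P$ and the function $U=V/P^2$, which is proportional to
the Einstein frame potential. In vacuum, Eqs.~(\ref{kin}) and (\ref{field}) give
\begin{equation}
x'=x^2+(1+\epsilon)x-2\epsilon ,
\label{riccati}
\end{equation}
\begin{equation}
V=6H^2P(1-x),\qquad P^3U_P=RP-2V=6H^2P\sigma,\qquad \sigma\equiv2x-\epsilon .
\label{VU}
\end{equation}

\section{A Preliminary Model: Four Eras from One Analytic $F(R)$ Gravity}

Before the general analysis, we show that the four eras fit into a model made of
elementary functions. We use the superpotential method \cite{SB}, which was adapted
to $F(R)$ gravity in Ref.~\cite{VIP}. For any function $S(P)$, the relations
\begin{equation}
H=S_P,\qquad \dot P=3S-2PS_P,\qquad V=6S_P(3S-PS_P)
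\label{super}
\end{equation}
solve the system (\ref{system}). The first equation is immediate, and the second
follows from $V_P=6S_{PP}(3S-2PS_P)+12S_P^2$. The task is to find an $S$ which
contains all the eras and for which $V$ is convex everywhere. We take
\begin{equation}
S=\mu P^{3/2}y,\qquad y=u^{3/2}+Bu^{k}+Cu^{-3/2},\qquad
u=\frac{P}{1+P},\qquad k=\frac{1+\sqrt{73}}{8}\simeq1.19,
\label{toy}
\end{equation}
with $\mu>0$ and $0<B,C<1$. We abbreviate $y=\sum_{i=1}^3c_iu^{k_i}$, $v=1-u$ and
$\mathcal D=P\,d/dP$, so that $\mathcal Dy=v\sum_ic_ik_iu^{k_i}$. Then
\begin{equation}
H=\mu P^{1/2}\left(\tfrac32y+\mathcal Dy\right),\qquad
\dot P=-2\mu P^{3/2}\mathcal Dy,\qquad
V=6\mu^2P^2\left[\tfrac94y^2-(\mathcal Dy)^2\right],
\label{toysol}
\end{equation}
and the theory is $R=V_P$, $F=PV_P-V$. In Appendix A we prove that $V_{PP}>0$ for
all $P>0$. Hence $F(R)$ is single valued, real analytic and healthy on its whole
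domain.

Since $|k_iv|<3/2$, both $H$ and $V$ are positive. The sum $\sum_ic_ik_iu^{k_i}$
has a positive derivative in $u$, and runs from $-\infty$ to
$y_1=\frac32(1-C)+kB>0$. So $\mathcal Dy$ has exactly one zero $P_\Lambda$, which
is simple, and there is a solution along which $P$ decreases from infinity to
$P_\Lambda$.

For $P\gg1$ we have $y=y_\infty-y_1/P+O(P^{-2})$ with $y_\infty=1+B+C$. Thus
$\dot H\to-\frac32\mu^2y_\infty y_1$ and
$V=\frac{27}{2}\mu^2(y_\infty P-y_1)^2+O(1)$, which is $R^2$ inflation
\cite{Star}. For $P\ll1$, whenever the first or second term of $y$ dominates,
Eq.~(\ref{toysol}) gives $x\simeq4k_i/(3+2k_i)$ and
$\epsilon\simeq(k_i+\frac12)x$. This is $\epsilon=2$ for $k_i=3/2$, and
$\epsilon=3/2$ for $k_i=k$, because $8k^2-2k-9=0$. The history is therefore
\begin{equation}
w\simeq\left\{\begin{array}{ll}
-1, & P\gg1,\\
1/3, & P_{\rm eq}\ll P\ll1,\\
0, & P_\Lambda\ll P\ll P_{\rm eq},\\
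-1, & P\to P_\Lambda,
\end{array}\right.
\qquad P_{\rm eq}=B^{\frac{2}{3-2k}},\qquad
P_\Lambda\simeq\left(\frac{3C}{2kB}\right)^{\frac{2}{3+2k}} .
\end{equation}
Taking $B$ and then $C$ small makes the two intermediate eras as long as desired.

For later use, note that
$\mathcal DU=12\mu^2\,\mathcal Dy\,(\frac94y-\mathcal D^2y)$. The last factor is
positive, because $\mathcal D^2u^{k_i}=(k_i^2v^2-k_iuv)u^{k_i}\le\frac94vu^{k_i}$.
Also $V\to27\mu^2C^2$ as $P\to0$. So the potential has the properties
\begin{equation}
U>0\ \text{on}\ (0,\infty),\qquad
(P-P_\Lambda)U_P>0\ \text{for}\ P\ne P_\Lambda,\qquad
U\to\infty\ \text{as}\ P\to0 .
\label{shape}
\end{equation}
We shall see in section IV\,B that these make the solution an attractor.

\section{Realizing a General Expansion History with $F(R)$ Gravity}

We now prescribe the Hubble rate. We call a history \emph{admissible} if $H(N)$ is
$C^2$ on the real line, $H'<0$, $H\to\infty$ as $N\to-\infty$, and
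$H\to H_\Lambda>0$, $H'\to0$ as $N\to+\infty$. The condition $H'<0$ means $w>-1$
for the total EoS, and does not restrict the EoS of any one component. A
\emph{realization} is an $F$ which is healthy at all curvatures visited, has the
history as an exact solution, and has $F_R$ bounded as $N\to+\infty$.

\subsection{Existence and Uniqueness of the Vacuum $F(R)$ Gravity}

Our main result is the following. \emph{An admissible history has a vacuum
realization if and only if $R'<0$ at all times, that is,}
\begin{equation}
w'+(1+w)(1-3w)>0 .
\label{criterion}
\end{equation}
\emph{On the curvatures visited, the realization is unique up to a positive
constant factor, and it is given by Eqs.~(\ref{series}) and (\ref{F0}) below.}

We begin with necessity. The second of Eqs.~(\ref{field}) is the usual linear
reconstruction equation \cite{NO06}, which we write as
\begin{equation}
q'=2|H'|e^{-N}P,\qquad q\equiv He^{-N}P' .
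\label{sturm}
\end{equation}
For a realization, $P$ is positive and is bounded at late times, so $q$ increases
strictly to a finite limit. The limit is zero, for otherwise $|P'|$ would grow like
$e^N$. Hence $q<0$ always, so $P'<0$ and $R'=P'/F_{RR}<0$. By Eq.~(\ref{kin}) this
is the condition (\ref{criterion}).

For uniqueness, note that $P$ decreases to a limit $P_\Lambda\ge0$. Integrating
Eq.~(\ref{sturm}) twice from $+\infty$ gives
\begin{equation}
P=P_\Lambda+\mathcal KP,\qquad
(\mathcal Kf)(N)=\int_N^\infty\left[2|H'(s)|e^{-s}
\int_N^s\frac{e^{\xi}\,d\xi}{H(\xi)}\right]f(s)\,ds .
\label{volterra}
\end{equation}
Since $H(\xi)\ge H(s)$, the kernel in brackets lies between $0$ and $2\epsilon(s)$.
Moreover $\int_N^\infty2\epsilon\,ds=L(N)$, where $L=\ln(H^2/H_\Lambda^2)$. By
induction,
\begin{equation}
|\mathcal K^nf|(N)\le\frac{L(N)^n}{n!}\,\sup_{s\ge N}|f(s)| .
\label{iter}
\end{equation}
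Iterating Eq.~(\ref{volterra}) therefore gives $P=P_\Lambda P_0$, with
\begin{equation}
P_0=\sum_{n=0}^\infty\mathcal K^n1,\qquad 1\le P_0\le\frac{H^2}{H_\Lambda^2} .
\label{series}
\end{equation}
So $P_\Lambda>0$, and the first of Eqs.~(\ref{field}) forces $F=P_\Lambda F_0$,
where
\begin{equation}
F_0=RP_0-6H^2(P_0+P_0') .
\label{F0}
\end{equation}
The function $P_0$ is the principal solution of classical Sturm theory
\cite{Hartman}, and the parametric form (\ref{F0}) is also used in Ref.~\cite{CP}.

For existence, assume $R'<0$ and define $P_0$ by the series. By Eq.~(\ref{iter}) it
converges uniformly on each half-line $[N,\infty)$, so $P_0=1+\mathcal KP_0$. Thus
$P_0$ is $C^2$, solves Eq.~(\ref{sturm}), and satisfies
\begin{equation}
P_0'=-\frac{e^N}{H}\int_N^\infty2|H'|e^{-s}P_0\,ds<0 .
\label{P0prime}
\end{equation}
Since $R(N)$ is invertible, Eq.~(\ref{F0}) defines a function of $R$.
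Differentiating it, we find
\begin{equation}
F_0'=P_0R'-6H^2\left[P_0''-(1+\epsilon)P_0'-2\epsilon P_0\right]=P_0R',
\end{equation}
because the bracket vanishes by Eq.~(\ref{sturm}). Hence $dF_0/dR=P_0>0$ and
$d^2F_0/dR^2=P_0'/R'>0$, and both field equations hold. This completes the proof.

Two estimates will be useful. First, $R$ decreases to $R_\Lambda=12H_\Lambda^2>0$,
so $\epsilon<2$. Then Eq.~(\ref{riccati}) gives $x'=x^2+x-\epsilon(2-x)>0$ whenever
$x\ge1$. If $x$ ever reached $1$ it would stay above $1$, and $P_0$ would tend to
zero. Therefore
\begin{equation}
0<\epsilon<2,\qquad 0<x<1,\qquad V>0 .
\label{bounds}
\end{equation}
Second, let $\bar x$ be any $C^1$ trial function on $[N,N_2]$ with values in
$[0,1]$, and let $\varrho=\bar x'-\bar x^2-(1+\epsilon)\bar x+2\epsilon$. Then
$(x-\bar x)'=(1+\epsilon+x+\bar x)(x-\bar x)-\varrho$. The coefficient exceeds one,
so integrating backwards from $N_2$ gives
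\begin{equation}
|x-\bar x|(N)\le e^{-(N_2-N)}+\int_N^{N_2}e^{-(s-N)}|\varrho(s)|\,ds .
\label{compare}
\end{equation}
This bounds the error of any era-by-era approximation to the exact theory.

\subsection{The Attractor Property}

For stability we strengthen the condition (\ref{criterion}) slightly, and assume
that the admissible history obeys
\begin{equation}
g\equiv\epsilon'+\tfrac32\epsilon(2-\epsilon)>0,\qquad
\lim_{N\to\infty}\frac{\epsilon'}{\epsilon}=-\nu,\qquad 0<\nu<3 .
\label{strong}
\end{equation}
If $\epsilon$ reached $2$ it would then increase forever, which is impossible. So
$\epsilon<2$, and (\ref{strong}) implies (\ref{criterion}).

We shall prove the following. \emph{Continue $F$ below $R_\Lambda$ by its second
order Taylor polynomial. Then every expanding flat FRW solution with $F_R>0$
remains in the healthy region forever, and tends to the de Sitter solution
$H=H_\Lambda$. Moreover, let $\tilde H$ be such a solution which has decreasing
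curvature when $R=R(N_0)$, and compare it with the prescribed history at equal
curvature through $\Delta=\tilde H^2/H^2-1$. Then $|\Delta|$ never increases, and
for all $N\ge N_0$,}
\begin{equation}
|\Delta(N)|\le|\Delta_0|\exp\left(-\int_{N_0}^N\frac{2\sigma\,ds}{x+|\Delta_0|}\right),
\qquad \sigma>0,\qquad\Delta_0=\Delta(N_0).
\label{tracking}
\end{equation}
\emph{The same conclusions hold for the model of section III, with no
continuation.}

The first step is to establish the properties (\ref{shape}). From
Eq.~(\ref{riccati}),
\begin{equation}
\sigma'=\left(1+x+\tfrac32\epsilon\right)\sigma-g .
\end{equation}
If $\sigma\le0$ at some time, it becomes negative and then obeys
$\sigma'\le\sigma$. It is then unbounded, which contradicts (\ref{bounds}). So
$\sigma>0$, and $U_P>0$ along the history by Eq.~(\ref{VU}).

The history covers all $P>P_\Lambda$. Indeed, $\epsilon<2$ gives
$H(s)\ge H(N)e^{-2(s-N)}$, so Eq.~(\ref{P0prime}) implies
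$|P_0'|\ge\int_N^\infty2\epsilon\,e^{-3(s-N)}ds$. The integral of the right side
over all $N$ is $\frac23\int\epsilon\,ds$, which diverges because $H$ is unbounded.
Hence $P_0\to\infty$ in the past. This argument uses only (\ref{criterion}).

At late times, dominated convergence in Eq.~(\ref{P0prime}) gives
$x/\epsilon\to2/(1+\nu)$. Consequently
\begin{equation}
V\to\frac{R_\Lambda P_\Lambda}{2},\qquad V_P\to R_\Lambda,\qquad
V_{PP}=\frac{R'}{P'}\to\frac{R_\Lambda}{P_\Lambda}
\left[1+\frac{\nu(3-\nu)}{4}\right].
\end{equation}
So the quadratic continuation exists and is $C^2$ and convex. For
$0<P\le P_\Lambda$ it gives
\begin{equation}
U=\frac{R_\Lambda}{2P_\Lambda}\left[1+\frac{\nu(3-\nu)}{4}
\left(1-\frac{P_\Lambda}{P}\right)^2\right],
\end{equation}
and (\ref{shape}) follows. The squared scalaron mass at the de Sitter point is
$(PV_{PP}-R)/3=\nu(3-\nu)H_\Lambda^2$.

The second step uses only (\ref{shape}) and the monotonicity of the Einstein frame
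Hubble rate, a standard tool \cite{Rendall,ACU}. Put $\psi=\frac12\ln P$,
$d\tau=\sqrt P\,dt$ and $h=(H+\dot P/2P)/\sqrt P$. The system (\ref{system})
becomes
\begin{equation}
\psi_{\tau\tau}+3h\psi_\tau+\frac{U_\psi}{12}=0,\qquad
h^2=\psi_\tau^2+\frac U6,\qquad h_\tau=-3\psi_\tau^2,
\end{equation}
with $H=\sqrt P(h-\psi_\tau)$. As $U>0$, the signs of $H$ and $h$ agree. So an
expanding solution keeps expanding, with
$h_\Lambda\equiv\sqrt{U(P_\Lambda)/6}\le h\le h(0)$. This bounds $|\psi_\tau|$ and
$U$, and hence it bounds $\psi$ from below.

On an interval where $P>P_\Lambda$ and $\psi_\tau>0$ we have
$\psi_{\tau\tau}\le-3h_\Lambda\psi_\tau$, so $\psi$ grows by at most
$h(0)/3h_\Lambda$. A maximal interval of this kind starts at $\tau=0$ or at
$P=P_\Lambda$, because $\psi_{\tau\tau}<0$ at any turning point with
$P>P_\Lambda$. Thus $\psi$ is also bounded from above, and the orbit is bounded and
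exists for all future $\tau$ and $t$. By LaSalle's principle \cite{LaSalle}, a
bounded orbit along which $h$ is non-increasing approaches the largest invariant
subset of $\{h_\tau=0\}$. Here this is the single point $P=P_\Lambda$,
$\psi_\tau=0$, which proves the convergence.

The last step is a nonlinear version of the attractor argument of Ref.~\cite{SB}.
By the remark on turning points, the second solution descends monotonically through
all $P$ between $P(N_0)$ and $P_\Lambda$, so $\Delta(N)$ is well defined. The
functions $V$ and $R$ are common to both solutions at equal $P$. Hence
Eq.~(\ref{VU}) gives $(1+\Delta)\tilde x=x+\Delta>0$ and
$(1+\Delta)\tilde\sigma=\sigma$. Each solution obeys
$d\ln H^2/d\ln P=2\epsilon/x=4-2\sigma/x$. Subtracting the two equations and using
$d\ln P=-x\,dN$, we obtain the exact relation
\begin{equation}
\Delta'=-2\sigma\,\frac{1+\Delta}{x+\Delta}\,\Delta .
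\end{equation}
So $|\Delta|$ is non-increasing. Since $x<1$, the fraction is a decreasing function
of $\Delta$, and it is at least $1/(x+|\Delta_0|)$. This proves
Eq.~(\ref{tracking}).

\subsection{Type IV Singularities and the Deceleration-Acceleration Transition}

Consider a term $|t-t_s|^\gamma$ in the Hubble rate, which gives a Type IV
singularity for non-integer $\gamma>1$. \emph{In a healthy vacuum theory the range
$1<\gamma<2$ cannot occur. On the other hand, finitely many singularities with any
non-integer exponents $\gamma_j>2$ can be inserted, at any scale factors, into a
smooth admissible history obeying (\ref{criterion}) or (\ref{strong}), and these
conditions are preserved. If the zeros of $\ddot a$ are simple, this can be done
without changing the sign of $\ddot a$ at any value of $a$.}

The first claim holds because Eq.~(\ref{system}) gives
$\ddot H=V_{PP}\dot P/6-4H\dot H$, which is finite. For the others, replace
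\begin{equation}
H(N)\longrightarrow H(N)+\sum_j\lambda_j\,\chi_j(N)\,|N-N_j|^{\gamma_j},
\label{insert}
\end{equation}
where the smooth cutoffs $\chi_j$ have disjoint compact supports and equal one near
$N_j$. The added term tends to zero in the $C^2$ norm as $\lambda_j\to0$. So the
strict inequalities survive for small $\lambda_j\ne0$, and the limits are
unchanged. For $n-1<\gamma_j<n$, the derivative $d^nH/dt^n$ equals
$H^n\,d^nH/dN^n$ plus continuous terms, so it diverges at $N_j$.

Now choose the support of $\chi_j$ to contain no zero of $\epsilon-1$, except
possibly $N_j$ itself. On this support $|\epsilon-1|$ is at least a positive
constant times $|N-N_j|$, while the change of $\epsilon$ is at most a constant
times $|\lambda_j||N-N_j|$. For small $\lambda_j$ the sign of
$\ddot a=aH^2(1-\epsilon)$ is therefore unchanged, as claimed.

These singularities belong to the Lagrangian, and need no special initial data.
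Near $P(N_j)$ the function $V$ is $C^{n-1}$, and differentiating
Eq.~(\ref{system}) gives
\begin{equation}
\frac{d^nH}{dt^n}=\frac{\dot P^{\,n-1}}{6}\frac{d^nV}{dP^n}
+\text{bounded terms}.
\end{equation}
Applied to the prescribed history, this shows that $d^nV/dP^n$ diverges at
$P(N_j)$. It then shows that every expanding solution which crosses that curvature
with $\dot R\ne0$ has a Type IV singularity there.

This settles the question raised in Ref.~\cite{OO}. A Type IV singularity may lie
before, at or after the onset of acceleration, or be absent, with the onset at the
same redshift. In that paper the late-time term $f_0|t-t_0|^\delta|t-t_s|^\gamma$
overtakes $2/3t$ near the singular time $t_0$ because the chosen parameters satisfy
$f_0t_0^{1+\gamma+\delta}=10^{0.2}$.

\subsection{$F(R)$ Description in the Presence of Matter Fluids}

Let an admissible history obey (\ref{criterion}), and let a conserved fluid be
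present. Define the fraction of $\dot H$ that the fluid would supply in Einstein
gravity,
\begin{equation}
\beta(N)=\frac{\kappa^2(\rho+p)}{-2\dot H},
\end{equation}
and assume that it is continuous, with $0\le\beta\le b$ for some constant $b$. Put
$Q=\sum_{n\ge1}\mathcal K^n\beta$ and $\theta=Q'/P_0'$. \emph{Then
$0\le\theta\le b$, and the realizations are exactly}
\begin{equation}
P=P_\Lambda P_0-Q,\qquad F=RP-6H^2(P+P')+2\kappa^2\rho,\qquad
P_\Lambda>\theta(N)\ \text{for all}\ N .
\label{family}
\end{equation}
\emph{So they form a half-line. If $\beta$ is strictly decreasing, the half-line
contains its endpoint. This is the only member with $F_R$ bounded at high
curvature, and for it $F_R\to\beta(-\infty)$.}

To see this, note that Eq.~(\ref{sturm}) becomes $q'=2|H'|e^{-N}(P-\beta)$. As
before, boundedness of $P$ forces $q\to0$, so $P=P_\Lambda+\mathcal K(P-\beta)$.
By Eq.~(\ref{iter}) the only solution is $P_\Lambda P_0-Q$. Since
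$Q=\mathcal K(Q+\beta)$ and $0\le Q+\beta\le bP_0$, comparison with
Eq.~(\ref{P0prime}) gives $0\le\theta\le b$. The conservation law
$\rho'=-3(\rho+p)$ yields $F'=PR'$. Finally $P'=(P_\Lambda-\theta)P_0'$, so
$F_{RR}>0$ is equivalent to $P_\Lambda>\theta$, and then $P>P_\Lambda>0$. This
proves (\ref{family}).

Now let $\beta$ be strictly decreasing. Fix $N_1$ and take the solution with
$P_\Lambda=\theta(N_1)$, for which $q(N_1)=0$. If $P(N_1)\ge\beta(N_1)$, then for
$N>N_1$ the function $P-P(N_1)$ obeys a forward Volterra equation with positive
kernel and positive source. So $q$ would be positive and increasing, contrary to
$q\to0$. Hence $P(N_1)<\beta(N_1)$ for every $N_1$, and
\begin{equation}
\theta'=\frac{2\epsilon\,(\beta-\theta P_0+Q)}{P_0'}<0 .
\end{equation}
The supremum $\theta(-\infty)$ is thus not attained, and the endpoint
$P_*=\theta(-\infty)P_0-Q$ is healthy.

The solution with $P_\Lambda=\theta(N_1)$ decreases after $N_1$, so it stays below
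$\beta(N_1)$ there. Letting $N_1\to-\infty$ gives $P_*\le\beta(-\infty)$. If
$P_*(-\infty)$ were strictly smaller than $\beta(-\infty)$, integrating $q'$
backwards would give $q\to+\infty$, contrary to $q<0$. So the two limits agree. All
other members are $P_*+cP_0$ with $c>0$, and they are unbounded in the past. This
completes the proof.

For example, let the fluid be ordinary radiation and dust, and let geometry supply
a constant term in $H^2$ together with a positive term proportional to $a^{-n}$,
$0<n\le3$. Then $R'<0$, and $\beta$ decreases strictly from one. So exactly one
theory is healthy at all times and has $F_R\to1$ at high curvature. For $n=3$ this
proves, for all $a$, the signs of $F_R$ and $F_{RR}$ found numerically in
Ref.~\cite{CP}. If instead $3H^2=\kappa^2\rho+\Lambda$, then $\beta=\theta=1$, and
the realizations are exactly $R-2\Lambda+cF_0$ with $c>0$. None has $F_R\to1$ at
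high curvature, which explains the future ghost found in Ref.~\cite{HW}.

\section{A Model Unifying $R^2$ Inflation with the $\Lambda$CDM Expansion}

The preliminary model has the right sequence of eras, but its transitions differ
from those of the $\Lambda$CDM model. We now return to vacuum and consider
\begin{equation}
H^2=M^2\ln(1+Z),\qquad
Z=\frac{H_0^2}{M^2}\left(\frac{\Omega_r}{a^4}+\frac{\Omega_m}{a^3}
+\frac{\Omega_2}{a^2}+\Omega_\Lambda\right),
\label{model}
\end{equation}
where $H_0$ is the present Hubble rate, $M\gg H_0$, $\Omega_2\ge0$, and the other
$\Omega$'s are positive. The space is still flat. Softening the Friedmann law at
high density is a known way to obtain inflation in other theories
\cite{Chavanis,Geom}. \emph{The history (\ref{model}) is an exact solution of a
healthy vacuum $F(R)$ gravity, unique up to normalization. It is an attractor in
the sense of section IV\,B if}
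\begin{equation}
\Omega_2\ge\frac{8\,\Omega_r^2\,\Omega_\Lambda}{9\,\Omega_m^2} .
\label{omega2}
\end{equation}

The history is clearly admissible. Denote the four terms of $Z$ by $Z_r$, $Z_m$,
$Z_2$ and $Z_\Lambda$. Since $R=3(H^2)'+12H^2$,
\begin{equation}
R'=-3M^2\left[\frac{3Z_m+4Z_2}{1+Z}+\frac{Z'^2}{(1+Z)^2}\right]<0,
\end{equation}
which proves the first claim. For the second, write $\epsilon=\eta\epsilon_0$,
where $\epsilon_0=-Z'/2Z$ and $\eta=Z/[(1+Z)\ln(1+Z)]$. We have $0<\eta<1$, and
$\eta'>0$ because $d\eta^{-1}/dZ=[Z-\ln(1+Z)]/Z^2>0$. Then
\begin{equation}
g=\eta g_0+\eta'\epsilon_0+\tfrac32\eta(1-\eta)\epsilon_0^2>\eta g_0,\qquad
g_0=\epsilon_0'+\tfrac32\epsilon_0(2-\epsilon_0),
\end{equation}
and a direct expansion gives
\begin{align}
8Z^2g_0&=Z'^2-4Z(Z''+3Z')\nonumber\\
&=8Z_rZ_m+8Z_rZ_2+20Z_mZ_2+12Z_2^2
+\left(9Z_m^2+8Z_2Z_\Lambda-16Z_rZ_\Lambda\right).
\end{align}
We have $9Z_m^2+8Z_2Z_\Lambda\ge2\sqrt{72Z_m^2Z_2Z_\Lambda}$, and this is at least
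$16Z_rZ_\Lambda$ under (\ref{omega2}). So $g>0$. At late times
$\epsilon\propto a^{-2}$, so $\nu=2$, and (\ref{strong}) holds.

For $\Omega_m=0.315$, $\Omega_\Lambda\simeq0.685$ and
$a_{\rm eq}=\Omega_r/\Omega_m=1/3400$ \cite{Planck}, the bound (\ref{omega2}) is
about $5\times10^{-8}$, and we take $\Omega_2=10^{-7}$. The relative difference
between $H^2$ and its $\Lambda$CDM value is then below $2\times10^{-7}+Z/2$. The
small term matters only in the far future: without it $\nu=3$, and the scalaron
would be massless at the de Sitter point.

\subsection{The Hubble Radius and the Two Type IV Singularities}

The Hubble radius $R_H=1/aH$ obeys $(\ln R_H)'=\epsilon-1$. Define $a_e$ by
$a_e^4=\Omega_rH_0^2/M^2$, and assume $a_e\ll a_{\rm eq}$. For $Z\ge1$ we have
$\epsilon_0=2-O(a_e/a_{\rm eq})$. So $\epsilon$ crosses one once in this range, at
$\eta\simeq1/2$ or $Z\simeq3.9$, and inflation ends there.

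For $Z<1$ we have $\eta>0.72$, so another crossing requires $\epsilon_0<1.39$. This
happens only when $\Omega_\Lambda$ is important and $\eta=1-O(H_0^2/M^2)$. The
crossing is then the usual one, at $a^3\simeq\Omega_m/2\Omega_\Lambda$. Thus $R_H$
shrinks, grows and shrinks again.

Both crossings are simple. By section IV\,C we may place a Type IV singularity at
each, for instance with the exponents $2.1$ and $2.5$ of Ref.~\cite{OO}. The result
is a cosmology with four eras and two Type IV singularities, which is an exact
attractor solution of one healthy vacuum $F(R)$ gravity.

\subsection{$F(R)$ Description of Each Era and the Observational Indices}

During inflation put $\mathcal N=\ln(a_e/a)$. Then
$H^2=M^2[4\mathcal N+O(e^{-\mathcal N})]$, so $\dot H\simeq-2M^2$. The trial
function $\bar x=2\epsilon/(1+\epsilon)$ has the residual
$\varrho=-(H^2)''/[H^2(1+\epsilon)^2]=O(e^{-\mathcal N})$. Applying
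Eq.~(\ref{compare}) with $N_2$ at $\mathcal N=1$, we get
\begin{equation}
x=\frac{1}{\mathcal N+\frac12}+O(\mathcal Ne^{-\mathcal N}),\qquad
P\simeq P_e\left(\mathcal N+\tfrac12\right),\qquad
R\simeq48M^2\left(\mathcal N-\tfrac14\right),
\end{equation}
with $P_e$ a constant. Up to exponentially small terms, Eq.~(\ref{F0}) then gives
\begin{equation}
F\simeq\frac{3P_e}{4}\left(R+\frac{R^2}{72M^2}+2M^2\right).
\end{equation}
In the radiation era we take $\bar x=1$, for which $\varrho=\epsilon-2$. In the
matter era we take $\bar x=x_m=(\sqrt{73}-5)/4$, for which
$\varrho=(2-x_m)(\epsilon-\frac32)$. Thus $F_R$ scales as $a^{-1}$ and as
$a^{-x_m}$ in these eras, with the error in the exponent bounded by
Eq.~(\ref{compare}). At late times $F_R$ tends to a positive constant.

During inflation the damping rate in Eq.~(\ref{tracking}) is about
$3/(1+\mathcal N|\Delta_0|)$ per $e$-fold. A one percent mismatch at
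$\mathcal N=100$ is therefore reduced by more than a factor $e^{100}$ before
inflation ends, and it cannot grow in any later era.

The Einstein frame slow-roll parameter is
$\epsilon_E=-h_\tau/h^2=3x^2/(2-x)^2\simeq3/4\mathcal N^2$. The standard formulas
$A_s=\kappa^2h^2/8\pi^2\epsilon_E$ and $r=16\epsilon_E$ \cite{DFT} give, at leading
order,
\begin{equation}
A_s\simeq\frac{2\kappa^2M^2\mathcal N^2}{3\pi^2P_e},\qquad
n_s\simeq1-\frac{2}{\mathcal N},\qquad r\simeq\frac{12}{\mathcal N^2}.
\end{equation}
Because the whole history is known, $\mathcal N$ is not a free parameter, and we
close with an estimate of it. Normalize $F_R=1$ today, with $\kappa^2=8\pi G$. The
scalings above give $P_e\sim a_{\rm eq}^{1-x_m}/a_e$, up to a factor of order one.
The pivot scale $k_*=0.05\,{\rm Mpc}^{-1}$ exits the horizon at
$e^{\mathcal N}=2\sqrt{\mathcal N\Omega_r}\,H_0/(k_*a_e)$. With
$A_s=2.1\times10^{-9}$, $\kappa H_0=5.9\times10^{-61}$ and
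$H_0/k_*=4.5\times10^{-3}$, we find $a_e^{-1}\sim4\times10^{37}$ and
\begin{equation}
\mathcal N\simeq79,\qquad n_s\simeq0.975,\qquad r\simeq0.002 .
\end{equation}
A factor of ten in $P_e$ changes $\mathcal N$ by less than one. These values agree
with $n_s=0.974\pm0.003$ from ACT combined with Planck and DESI \cite{ACT}, and
with $r<0.036$ \cite{BK}. The value of $n_s$ is a little over $2\sigma$ above that
from Planck alone \cite{Planck}.

\section{Discussion and Conclusions}

We have shown that an admissible history is generated by a healthy vacuum $F(R)$
gravity exactly when $\dot R<0$ at all times, and that the theory is then unique up
to normalization. This replaces the separate approximations of Ref.~\cite{OO} with
one exact function for all four eras, and under the conditions (\ref{strong}) the
history is a nonlinear attractor. Type IV singularities are compatible with these
properties when their exponents exceed two. They are not needed for the
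unification, and they do not determine the onset of acceleration.

The scope of these results should be kept in mind. The attractor statement concerns
flat FRW solutions in vacuum, and the scales of inflation and dark energy are
inputs. Like the models of Ref.~\cite{OO}, our vacuum models reproduce the
expansion history but contain no photons or clustering matter, so the comparison
with data concerns only the primordial spectra. By uniqueness, the scaling
$F_R\propto a^{-1}$ in the radiation era is unavoidable for a vacuum realization,
and it means a large variation of the gravitational coupling. With fluids, the
endpoint theory of section IV\,D avoids this growth. We have not confronted that
theory with structure formation or local gravity tests, which are known to be
restrictive \cite{CP}. Extending the attractor result to fluids, and including
their production at the end of inflation, are the natural next steps.

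\section*{Appendix A: Convexity of the Preliminary Model}

Using $Pv=u$, we write Eq.~(\ref{toysol}) as $V=6\mu^2\sum_{i,j}c_ic_jW_{ij}$,
where
\begin{equation}
W_{ij}=\tfrac94P^2u^K-m\,u^{K+2},\qquad K=k_i+k_j,\qquad m=k_ik_j .
\end{equation}
All $c_i$ are positive, so it suffices to show that each $W_{ij}$ has a positive
second derivative. From $u_P=v^2$ and $u_{PP}=-2v^3$,
\begin{equation}
u^{-K}\frac{d^2W_{ij}}{dP^2}=\tfrac94\left[2+2Kv+K(K+1)v^2\right]
-m(K+2)v^3\left[(K+3)v-2\right],
\end{equation}
with $0<v<1$. There are three cases.
\begin{itemize}
\item If $i,j\in\{1,2\}$, then $K>0$ and $0<m\le\frac94$. The subtracted term is
less than $\frac94(K+2)(K+1)v^3=\frac94[2+2K+K(K+1)]v^3$, which is less than the
first term.
\item If exactly one index is $3$, then $-\frac12\le K\le0$ and
$-\frac94\le m<0$. The first bracket is at least $2-1-\frac14=\frac34$. Also
$(K+2)v^3[(K+3)v-2]\ge-2\max_v v^3(2-\frac52v)=-\frac{27}{125}$. The total is at
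least $\frac94(\frac34-\frac{27}{125})>0$.
\item If $i=j=3$, then $W_{33}=\frac94(1+P)(2+P)$.
\end{itemize}
Hence $V_{PP}>0$ for all $P>0$.

\section*{Appendix B: The Hubble Rates of Odintsov and Oikonomou}

We show that neither model of Ref.~\cite{OO}, with the parameters chosen there,
solves a healthy vacuum theory. These histories have a phantom phase, so a separate
argument is needed. For $t\ge10^{13}$\,sec both reduce, up to relative corrections
below $10^{-26}$, to
\begin{equation}
t_0H=\frac{2}{3T}+10^{0.2}\,|1-T|^{2.5}\,T^{2.1},\qquad T=\frac{t}{t_0},\qquad
t_0=10^{17}\,{\rm sec}.
\end{equation}
By Eq.~(\ref{VU}), the ratio $V/RP=(1-x)/(2-\epsilon)$ must be a function of $R$
alone.

The interval $10^{-4}\le T\le10^{-2}$ lasts more than three $e$-folds. On it
$|\epsilon-\frac32|<10^{-4}$ and $\dot R<0$, so $x>0$. For $0<x\le0.8$,
Eq.~(\ref{riccati}) gives $x'<-0.35$, and $x$ would reach zero within $2.3$
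$e$-folds. Hence $x>0.8$ at $T=10^{-4}$. At that time $t_0^2R\simeq1.3\times10^8$
and $V/RP<0.41$.

On the interval $3\le T\le10$, the quantities $H$, $\dot H$ and $\ddot H$ are
positive, so $\dot R>0$ and $x<0$. Also $|\epsilon|<0.03$, so $V/RP>0.49$
throughout. But on this interval $t_0^2R$ rises from about $10^5$ to more than
$10^{10}$, and so it passes through the earlier value. The ratio $V/RP$ would take
two values at the same curvature, which is impossible.

\end{document}
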